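\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sA{{\cal A}}
\def\sL{{\cal L}}
\def\bH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\oZ{\overline{Z}}

\begin{document}

\title{\Large\bf A Short Proof of the Global Heat Kernel Estimates\\
for $\Delta+\Delta^{\alpha/2}$ in Half-space-like Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge1$ and $\alpha\in(0,2)$. Chen, Kim and Song found sharp two-sided
estimates, valid for all $t>0$ and uniform in $a\in(0,M]$, for the Dirichlet
heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}$ in a half-space-like
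$C^{1,1}$ domain. We give a short proof of their theorem in full generality.
The boundary decay rate comes from the independence of the two Wiener--Hopf
factors, and the heat kernel is then estimated directly in the domain. We
need no ladder height process, and neither a Harnack inequality nor any
earlier heat kernel estimate for $\Delta+a^\alpha\Delta^{\alpha/2}$, even for
small time.
\end{abstract}

\section{Introduction and Setup}

This paper returns to the main result of \cite{CKS}, in which Chen, Kim and
Song determined, for all time, the size of the Dirichlet heat kernel of
$\Delta+a^\alpha\Delta^{\alpha/2}$ in half-space-like $C^{1,1}$ domains. Our
purpose is to derive their result, by a short argument, from classical facts
about L\'evy processes and the Laplacian.

Fix an integer $d\ge1$ and $\alpha\in(0,2)$. For $a\ge0$ let $X^a:=X^0+aY$,
where $X^0$ and $Y$ are independent L\'evy processes in $\R^d$ with
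characteristic exponents $|\xi|^2$ and $|\xi|^\alpha$. The generator of $X^a$
is $\sL^a:=\Delta+a^\alpha\Delta^{\alpha/2}$, where
\begin{equation}\label{e:frac}
\Delta^{\alpha/2}f(z)=\frac{\sA}{2}\int_{\R^d}
\frac{f(z+v)+f(z-v)-2f(z)}{|v|^{d+\alpha}}\,dv
\end{equation}
with $\sA=\sA(d,\alpha)>0$, and its L\'evy density is $j^a(|v|)$ with
$j^a(r):=\sA a^\alpha r^{-d-\alpha}$. For an open set $U$, let $\tau^a_U$ be
the exit time of $X^a$ from $U$ and let $\delta_U(x):={\rm dist}(x,U^c)$. The
process killed at $\tau^a_U$ has a symmetric continuous transition density
$p^a_U(t,x,y)$, and we put $p^a:=p^a_{\R^d}$. For $a,C>0$, set
$\phi_a(r):=r\wedge(r/a)^{\alpha/2}$ and
$$
h^a_C(t,x,y):=\Big(t^{-d/2}\wedge(a^\alpha t)^{-d/\alpha}\Big)\wedge
\Big(t^{-d/2}e^{-C|x-y|^2/t}+\Big((a^\alpha t)^{-d/\alpha}\wedge
\frac{a^\alpha t}{|x-y|^{d+\alpha}}\Big)\Big).
$$

A domain $D\subset\R^d$, $d\ge2$, is $C^{1,1}$ with characteristics
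$(R_0,\Lambda_0)$ if for each $z\in\partial D$, in suitable orthonormal
coordinates centered at $z$, the set $D\cap B(z,R_0)$ is the part of
$B(z,R_0)$ above the graph of a function $\psi$ such that $\psi(0)=0$,
$\nabla\psi(0)=0$, $|\nabla\psi|\le\Lambda_0$ and $\nabla\psi$ is
$\Lambda_0$-Lipschitz. Its path distance is comparable to the Euclidean
distance with characteristic $\lambda_0$ if any $x,y\in D$ can be joined
within $D$ by a curve of length at most $\lambda_0|x-y|$. We write
$\bH_b:=\{x\in\R^d:x_d>b\}$ and $\bH:=\bH_0$. When $d=1$, the domain in the
following theorem is simply a half-line.

\begin{thm}[{\cite[Theorem 1.4]{CKS}}]\label{t:main}
Let $b>0$ and $M\ge1$. Let $D$ be a $C^{1,1}$ domain with characteristics
$(R_0,\Lambda_0)$ such that $\bH_b\subset D\subset\bH$, and assume that its
path distance is comparable to the Euclidean distance with characteristic
$\lambda_0$. There are $c_1,c_2\ge1$, depending only on
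$d,\alpha,M,R_0,\Lambda_0,\lambda_0$ and $b$, such that for $a\in(0,M]$,
$t>0$ and $x,y\in D$,
\begin{align*}
&c_1^{-1}\Big(1\wedge\frac{\phi_a(\delta_D(x))}{\sqrt t}\Big)
\Big(1\wedge\frac{\phi_a(\delta_D(y))}{\sqrt t}\Big)h^a_{c_2}(t,x,y)\\
&\qquad\le p^a_D(t,x,y)\le
c_1\Big(1\wedge\frac{\phi_a(\delta_D(x))}{\sqrt t}\Big)
\Big(1\wedge\frac{\phi_a(\delta_D(y))}{\sqrt t}\Big)h^a_{1/c_2}(t,x,y).
\end{align*}
\end{thm}

The proof in \cite{CKS} builds on the two-sided estimates of $p^a$ and the
parabolic Harnack inequality from \cite{CK08,SV07}. It also takes the small
time case from \cite{CKS5}, which rests in turn on exit estimates from
\cite{CKSV}. The large time decay rate is obtained from the potential density
of the ladder height process and from computations of $\Delta^{\alpha/2}$ on
truncated power functions. The kernel is estimated first in $\bH$ and then
carried over to $D$ by the ``push inward'' method of \cite{CT}. Later, Chen
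and Kim \cite{ChK} treated a large class of symmetric L\'evy processes in
$\bH$. They take the decay rate from the fluctuation theory in
\cite{BGR2,KMR}, but they still use the parabolic Harnack inequality, and the
passage to $D$ that they indicate again requires the small time estimates.
The result of Bogdan, Grzywny and Ryznar on half-space-like sets
\cite[Theorem 5.8]{BGR3} concerns pure jump processes and does not cover
$X^a$.

Our proof uses none of these results. Its main step is to show that the
survival probability $\P_x(\tau^a_D>t)$ is comparable to the boundary factor
in Theorem \ref{t:main}. In $\bH$, the \emph{square} of the probability of
surviving up to an exponential time is the probability of a single event,
and that event is easy to bound from both sides (Lemma \ref{l:half}). One
explicit barrier accounts for the curved boundary (Lemma \ref{l:barrier}).
Once the survival probability is known, we work directly in $D$ and never
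have to estimate $p^a_\bH$ for $a>0$. For the lower bound, subordination gives
the Gaussian term, one jump gives the polynomial term, and two jumps take the
place of the parabolic Harnack inequality near the diagonal.

Several ideas are borrowed. The use of the decomposition \eqref{e:dec} below
follows \cite{BGR,BGR3,CKS}. The comparison with subordinate killed Brownian
motion is used as in \cite{CKS5}, and the shift of points in the direction
$e_d$ comes from \cite{CT}. That upper bounds and survival estimates together
lead to lower bounds was exploited in \cite{ChK}. The sources of the
preliminary lemmas are discussed in Section \ref{s:prel}.

We now list the facts that we quote. The first is part of the Wiener--Hopf
factorization; see \cite[Chapter VI, Proposition 3 and Theorem 5]{Ber}.

\begin{thm}\label{t:WH}
Let $Z$ be a symmetric real L\'evy process with $Z_0=0$ that is not compound
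Poisson, let $\oZ_t:=\sup_{s\le t}Z_s$, and let $\zeta$ be an independent
exponential time. Then $\oZ_\zeta$ and $\oZ_\zeta-Z_\zeta$ are independent
and have the same law.
\end{thm}

The second is the small time lower bound for killed Brownian motion, due to
Zhang \cite{Zh} and Cho \cite[Theorem 3.3]{Cho}. The dependence of the
constants is recorded in the proof of \cite[Lemma 2.1]{CKS5}. It is the only
place where the path distance enters.

\begin{thm}\label{t:BM}
For $D$ as in Theorem \ref{t:main}, there are $c,C>0$, depending only on
$d,R_0,\Lambda_0$ and $\lambda_0$, such that for $t\in(0,3]$ and $x,y\in D$,
$$
p^0_D(t,x,y)\ge c\Big(1\wedge\frac{\delta_D(x)}{\sqrt t}\Big)
\Big(1\wedge\frac{\delta_D(y)}{\sqrt t}\Big)t^{-d/2}e^{-C|x-y|^2/t}.
$$
\end{thm}

From now on $D$ is as in Theorem \ref{t:main} and $a\in(0,M]$. We drop the
superscript $a$, but keep the superscript $0$ for Brownian motion. All
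constants are positive and depend at most on
$d,\alpha,M,R_0,\Lambda_0,\lambda_0,b$; in particular, none depends on $a$.
The value of $c$ may change at each occurrence, $c_1,c_2,\dots$ are fixed
within a proof, and $f\asymp g$ means $c^{-1}g\le f\le cg$. The remaining
tools are standard.

\begin{description}
\item{(a)} The density of $Y_t-Y_0$ is radially non-increasing and is at most
$c\,(t^{-d/\alpha}\wedge t|z|^{-d-\alpha})$; see \cite{BG}.

\item{(b)} (Dynkin's formula.) For $f\in C^2_b(\R^d)$ and a bounded stopping
time $\sigma$, we have $\E_xf(X_\sigma)=f(x)+\E_x\int_0^\sigma\sL f(X_s)ds$.
If $\sigma\le\tau_U$ for a bounded open set $U\ni x$, it is enough that $f$ be
bounded and continuous on $\R^d$ and $C^2$ near $\overline U$.

\item{(c)} (Strong Markov property and the Ikeda--Watanabe formula \cite{IW}.)
If $U,V\subset D$ are open, ${\rm dist}(U,V)>0$, $x\in U$ and $y\in V$, then
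\begin{align}
p_D(t,x,y)={}&\int_0^t\!\int_U\!\int_V
p_U(s,x,u)\,j(|u-v|)\,p_D(t-s,v,y)\,dv\,du\,ds\nonumber\\
&+\E_x\big[p_D(t-\tau_U,X_{\tau_U},y);\ \tau_U<t,\
X_{\tau_U}\in D\setminus V\big].\label{e:dec}
\end{align}

\item{(d)} (Ball conditions.) There is $R=R(R_0,\Lambda_0)\in(0,1]$ such that
the following holds for every $x\in D$. For each $\rho\in(0,R]$, the point $x$
lies in a ball of radius $\rho$ contained in $D$. Moreover, there is a ball
$B(z_0,R)\subset D^c$ with $|x-z_0|=R+\delta_D(x)$.
\end{description}

We end this section with some elementary observations. The function $\phi_a$
is an increasing concave bijection of $[0,\infty)$, hence subadditive, and
\begin{equation}\label{e:phi}
\lambda^{\alpha/2}\phi_a(r)\le\phi_a(\lambda r)\le\lambda\phi_a(r)
\quad(\lambda\ge1),\qquad
M^{-\alpha/2}r\le\phi_a(r)\le r\quad(r\le1).
\end{equation}
Put $r_t:=\sqrt t\vee(at^{1/\alpha})$. Then $\phi_a(r_t)=\sqrt t$,
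$r_{t/2}\asymp r_t$, and
\begin{equation}\label{e:h}
h_C(t,x,y)=r_t^{-d}\wedge
\Big(t^{-d/2}e^{-C|x-y|^2/t}+\frac{a^\alpha t}{|x-y|^{d+\alpha}}\Big).
\end{equation}
If $f,g\ge0$ are radially non-increasing, then, since
$|u|\vee|z-u|\ge|z|/2$ for every $u$,
\begin{equation}\label{e:conv}
f*g(z)\le\|g\|_1f(z/2)+\|f\|_1g(z/2).
\end{equation}
The density of $X_t$ is the convolution of a Gaussian density and a stable
density, so it does not exceed the supremum of either. Together with (a) and
\eqref{e:conv}, this gives
\begin{equation}\label{e:free}
p(t,x,y)\le c\,h_{1/16}(t,x,y).
\end{equation}

Let $\phi_0(r):=r$, which also satisfies \eqref{e:phi}, and denote the
boundary factor by
$$
w_a(t,x):=1\wedge\frac{\phi_a(\delta_D(x))}{\sqrt t}.
$$
Note that $w_a\le w_0$, and that
$w_a(t,x)\le w_a(s,x)\le\sqrt{t/s}\,w_a(t,x)$ for $s\le t$.

\begin{lemma}\label{l:w}
Uniformly in $a\in[0,M]$ and $x\in D$, we have $w_a(t,x)\asymp w_0(t,x)$ for
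$t\le2$, and
$$
w_a(t,x)\asymp(1\wedge\delta_D(x))
\Big(1\wedge\frac{\phi_a(1+x_d)}{\sqrt t}\Big)\qquad\hbox{for }t\ge1.
$$
\end{lemma}

\pf We use \eqref{e:phi} and the inequalities $\delta\le x_d\le\delta+b$,
where $\delta:=\delta_D(x)$. If $\delta\le1$, then
$\phi_a(\delta)\asymp\delta$ and $\phi_a(1+x_d)\asymp1$. If $\delta>1$, then
$\phi_a(1+x_d)\asymp\phi_a(\delta)\ge M^{-\alpha/2}$. In either case both
claims follow. \qed

\section{Preliminary estimates}\label{s:prel}

In this section we estimate the survival probability in $\bH$ for all time,
and bound the survival probability in $D$ for small time. The first lemma is
well known; compare \cite[Lemma 2.1]{BGR2} and \cite[Theorem 2.2]{CKS}.

\begin{lemma}\label{l:tail}
For every bounded stopping time $\sigma$, $x\in\R^d$ and $\rho>0$,
$$
\P_x(|X_\sigma-x|\ge\rho)\le c\,\phi_a(\rho)^{-2}\,\E_x\sigma.
$$
\end{lemma}

\pf Fix a smooth $f:\R^d\to[0,1]$ with $f(0)=0$ and $f=1$ outside $B(0,1)$.
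The function $f_\rho(z):=f((z-x)/\rho)$ satisfies
$|\sL f_\rho|\le c(\rho^{-2}+a^\alpha\rho^{-\alpha})\le c\,\phi_a(\rho)^{-2}$.
Apply Dynkin's formula to $f_\rho$. \qed

The next estimate is a special case of \cite[Theorem 4.6]{KMR} and
\cite[Proposition 2.6]{BGR2}, where it is proved through the renewal function
of the ladder height process. In \cite{BGR2} the square of that function is
compared with the mean exit time from an interval. Identity \eqref{e:square}
below gives a relation of the same kind directly. The preprint
\cite[Section 5.1]{U} also reports an elementary proof of an upper bound for
survival on a half-line; we have not compared the two arguments.

\begin{lemma}\label{l:half}
For $t>0$ and $x\in\bH$, we have
$\P_x(\tau_\bH>t)\asymp1\wedge\big(\phi_a(x_d)/\sqrt t\big)$.
\end{lemma}

\pf Let $Z_s:=(x-X_s)\cdot e_d$. Fix $\rho>0$, and put
$\theta:=\phi_a(\rho)^2$ and $F(s):=\P_x(\oZ_s\le\rho)$. Since
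$\{\oZ_t\le x_d/2\}\subset\{\tau_\bH>t\}\subset\{\oZ_t\le x_d\}$, it suffices
to show that $F(t)\asymp1\wedge\sqrt{\theta/t}$ uniformly in $\rho$. Let
$\zeta$ be an independent exponential time with mean $t$. By Theorem
\ref{t:WH},
\begin{equation}\label{e:square}
\big(\E F(\zeta)\big)^2
=\P_x\big(\oZ_\zeta\le\rho,\ \oZ_\zeta-Z_\zeta\le\rho\big).
\end{equation}

\noindent{\it Upper bound.} The variable $Z_\theta$ has the law of
$\sqrt\theta\,\xi_1+a\theta^{1/\alpha}\xi_2$, where $\xi_1$ and $\xi_2$ are
independent, symmetric and unbounded, with laws depending only on $\alpha$.
The larger of the two coefficients is $r_\theta=\rho$. Hence
$$
\P_x(Z_\theta>2\rho)\ge\kappa:=\tfrac12\min_{i=1,2}\P(\xi_i>2)>0.
$$
On the event $A_s:=\{\oZ_s\le\rho,\ Z_s\ge-\rho\}$, an increment
$Z_{s+\theta}-Z_s>2\rho$ takes $Z$ above $\rho$. Therefore
$\kappa\,\P_x(A_s)\le F(s)-F(s+\theta)$. As $\oZ\ge0$, the event in
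\eqref{e:square} is contained in $A_\zeta$, and so
$$
\big(\E F(\zeta)\big)^2\le\frac1t\int_0^\infty\P_x(A_s)\,ds
\le\frac1{\kappa t}\int_0^\infty\big(F(s)-F(s+\theta)\big)ds
\le\frac{\theta}{\kappa t}.
$$
Since $F$ is non-increasing, $\E F(\zeta)\ge(1-e^{-1})F(t)$. Thus
$F(t)\le c_1\sqrt{\theta/t}$ for all $t>0$.

\medskip\noindent{\it Lower bound.} Let $\tau:=\tau_{B(x,\rho/2)}$. By Lemma
\ref{l:tail} with $\sigma=\tau\wedge\eps\theta$, there is a constant $\eps>0$
such that $\P_x(\tau>\eps\theta)\ge1/2$. In particular $F\ge1/2$ on
$[0,\eps\theta]$. The event in \eqref{e:square} contains
$\{\zeta\le\eps\theta<\tau\}$, which has probability at least
$\eps\theta/(4t)$ when $t\ge\eps\theta$. For such $t$ and any $\eta\in(0,1)$,
the upper bound now gives
$$
\frac12\sqrt{\frac{\eps\theta}t}\le\E F(\zeta)
\le F(\eta t)+\frac1t\int_0^{\eta t}F(s)\,ds
\le F(\eta t)+2c_1\sqrt{\frac{\eta\theta}t}.
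$$
Fix $\eta$ with $2c_1\sqrt\eta\le\sqrt\eps/4$. Taking $t=s/\eta$, we get
$F(s)\ge\frac14\sqrt{\eps\eta\theta/s}$ for all $s\ge\eps\theta$. \qed

For small time we use a concave function of the distance to an exterior ball.
Barriers of this type are familiar in the theory of mixed local and non-local
equations; see, for example, \cite{AAC}.

\begin{lemma}\label{l:barrier}
For $t\in(0,2]$ and $x\in D$, we have $\P_x(\tau_D>t)\le c\,w_0(t,x)$.
\end{lemma}

\pf By monotonicity in $t$, it suffices to treat $t\le t_0$, for a constant
$t_0\le R^2$ chosen below. Put $\rho:=\sqrt t$ and $\delta:=\delta_D(x)$. We
may assume that $2\delta<\rho$. Move the origin to the point $z_0$ of (d), and
define
$$
s(z):=\frac{|z|-R+\delta}{\rho},\qquad
g(s):=\int_0^{s\vee0}\exp\big(-u^{1-\alpha/2}\big)du,\qquad f(z):=g(s(z)).
$$
The function $f$ is non-negative, bounded by a constant, and
$\rho^{-1}$-Lipschitz. It is $C^2$ near $\overline D$, because $|z|\ge R$ on
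$\overline D$. Since $s(x)=2\delta/\rho$, the bounded open set
$U:=\{z\in D:s(z)<1\}$ contains $x$, and $f(x)\le2\delta/\rho$.

Let $z\in U$ and $s=s(z)\in(0,1)$. With $c_1:=(1-\alpha/2)/e$,
$$
\Delta f(z)=\frac{g''(s)}{\rho^2}+\frac{(d-1)g'(s)}{\rho|z|}
\le-\frac{c_1s^{-\alpha/2}}{\rho^2}+\frac{d-1}{\rho R}.
$$
If $|v|<\rho s$, then $s(z\pm v)>0$, and the concavity of $g$ on $(0,\infty)$
gives
$$
f(z+v)+f(z-v)-2f(z)\le\frac{g'(s)}{\rho}\big(|z+v|+|z-v|-2|z|\big)
\le\frac{|v|^2}{\rho|z|}\le\frac{|v|^2}{\rho^2}.
$$
If $|v|\ge\rho s$, we bound the left side by
$c(1\wedge|v|/\rho)\le c(|v|/\rho)^{\alpha/2}$. Then \eqref{e:frac} yields
$\Delta^{\alpha/2}f(z)\le c\rho^{-\alpha}(s^{2-\alpha}+s^{-\alpha/2})
\le c_2\rho^{-\alpha}s^{-\alpha/2}$. Consequently, if $t_0$ is small enough,
$$
\sL f(z)\le\frac{s^{-\alpha/2}}{\rho^2}
\Big(-c_1+\frac{(d-1)\rho}{R}+c_2M^\alpha\rho^{2-\alpha}\Big)
\le-\frac{c_1}{2t}.
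$$
By Dynkin's formula with $\sigma:=\tau_U\wedge t$,
$$
\E_x\Big[f(X_\sigma)+\frac{c_1\sigma}{2t}\Big]\le f(x)
\le\frac{2\delta}{\sqrt t}.
$$
On $\{\tau_D>t\}$ we have either $\sigma=t$ or $X_\sigma\in D\setminus U$, so
the quantity in brackets is at least $g(1)\wedge(c_1/2)$. The lemma follows.
\qed

\section{Upper bound heat kernel estimates}

We first extend Lemma \ref{l:barrier} to all time.

\begin{lemma}\label{l:surv}
For $t>0$ and $x\in D$,
\begin{equation}\label{e:surv}
\P_x(\tau_D>t)\le t^{-1}\E_x[\tau_D\wedge t]\le c\,w_a(t,x).
\end{equation}
Moreover, if $\rho>0$ and $U=D\cap B(x,\rho)$, then
\begin{equation}\label{e:escape}
\P_x\big(\tau_U\le t,\ X_{\tau_U}\in D\big)
\le c\,\frac{t}{\phi_a(\rho)^2}\,w_a(t,x).
\end{equation}
\end{lemma}

\pf It is enough to show that $\P_x(\tau_D>t)\le c\,w_a(t,x)$ for all $t>0$.
Indeed, \eqref{e:surv} then follows by integration in time, and
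\eqref{e:escape} follows from \eqref{e:surv} and Lemma \ref{l:tail} with
$\sigma=\tau_U\wedge t$.

For $t\le2$, use Lemmas \ref{l:barrier} and \ref{l:w}. Let $t>2$, and put
$\sigma:=\tau_D\wedge1$ and $\xi:=\phi_a(|X_\sigma-x|)$. By Lemmas
\ref{l:barrier} and \ref{l:tail} respectively,
\begin{equation}\label{e:one}
\P_x(\tau_D>1)\le\E_x\sigma\le c(1\wedge\delta_D(x)),\qquad
\E_x(\xi-1)^+\le c\int_1^\infty\frac{\E_x\sigma}{\lambda^2}\,d\lambda
=c\,\E_x\sigma.
\end{equation}
On $\{\tau_D>1\}$, subadditivity gives
$\phi_a(X_1\cdot e_d)\le\phi_a(x_d)+1+(\xi-1)^+$. We apply the Markov property
at time $1$, the inclusion $D\subset\bH$, Lemma \ref{l:half} and
\eqref{e:one}, and obtain
$$
\P_x(\tau_D>t)\le\frac{c}{\sqrt t}\,
\E_x\big[\phi_a(X_1\cdot e_d);\,\tau_D>1\big]
\le c\,(1\wedge\delta_D(x))\frac{\phi_a(1+x_d)}{\sqrt t}.
$$
By \eqref{e:one} we also have $\P_x(\tau_D>t)\le c(1\wedge\delta_D(x))$. Lemma
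\ref{l:w} completes the proof. \qed

\begin{thm}\label{t:ub}
For $t>0$ and $x,y\in D$,
$$
p_D(t,x,y)\le c\,w_a(t,x)\,w_a(t,y)\,h_{1/256}(t,x,y).
$$
\end{thm}

\pf We begin with one boundary factor, and claim that
\begin{equation}\label{e:onefactor}
p_D(t,x,y)\le c\,w_a(t,x)\,h_{1/128}(t,x,y).
\end{equation}
Let $\rho:=|x-y|$. The semigroup property, \eqref{e:free} and \eqref{e:surv}
give
\begin{equation}\label{e:diag}
p_D(t,x,y)\le\P_x(\tau_D>t/2)\sup_zp(t/2,z,y)\le c\,w_a(t,x)\,r_t^{-d}.
\end{equation}
If $\rho\le r_t$, then $h_{1/128}(t,x,y)\ge e^{-1}r_t^{-d}$ by \eqref{e:h},
because either $t=r_t^2$ or $a^\alpha t=r_t^\alpha$. So \eqref{e:onefactor}
holds in this case.

If $\rho>r_t$, apply \eqref{e:dec} with $U=D\cap B(x,\rho/4)$ and
$V=D\cap B(y,\rho/2)$. The first term there is at most
$$
j(\rho/4)\,\E_x[\tau_D\wedge t]\le c\,w_a(t,x)\,a^\alpha t\rho^{-d-\alpha}.
$$
In the second term, the event has probability at most $c\,w_a(t,x)$, by
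\eqref{e:escape} and the inequality $\phi_a(\rho/4)\ge\sqrt t/4$. To bound the
integrand, let $s\le t$ and $|z-y|\ge\rho/2$. By \eqref{e:free},
$$
p_D(s,z,y)\le c\big(s^{-d/2}e^{-\rho^2/(64s)}+a^\alpha t\rho^{-d-\alpha}\big)
\le c\big(t^{-d/2}e^{-\rho^2/(128t)}+a^\alpha t\rho^{-d-\alpha}\big),
$$
where we used $s^{-d/2}e^{-\rho^2/(128s)}\le c\rho^{-d}\le ct^{-d/2}$. These
bounds and \eqref{e:diag} prove \eqref{e:onefactor}.

The function $k(z):=h_{1/128}(t/2,0,z)$ is radially non-increasing, and
$$
\|k\|_1\le c+\int_{\R^d}
\big(r_{t/2}^{-d}\wedge r_{t/2}^\alpha|z|^{-d-\alpha}\big)dz\le c.
$$
By symmetry, \eqref{e:onefactor} and \eqref{e:conv},
$$
p_D(t,x,y)=\int_Dp_D(t/2,x,z)\,p_D(t/2,y,z)\,dz
\le c\,w_a(t,x)\,w_a(t,y)\,k\Big(\frac{x-y}2\Big).
$$
Finally, $k((x-y)/2)\le c\,h_{1/256}(t,x,y)$ by \eqref{e:h}. \qed

\section{Lower bound heat kernel estimates}

For $x\in D$ let $B_x:=B(x+(b+2)e_d,1)$. Every $u\in B_x$ satisfies
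\begin{equation}\label{e:Bx}
|u-x|\le b+3\qquad\hbox{and}\qquad\delta_D(u)\ge u_d-b\ge1+x_d.
\end{equation}
We treat the Gaussian term first.

\begin{lemma}\label{l:gauss}
There is $C_1\ge1$ such that, whenever $at^{1/\alpha}\le M\sqrt t$ (in
particular, whenever $t\le1$),
\begin{equation}\label{e:gauss}
p_D(t,x,y)\ge c\,w_0(t,x)\,w_0(t,y)\,t^{-d/2}e^{-C_1|x-y|^2/t},
\qquad x,y\in D.
\end{equation}
\end{lemma}

\pf We first check that $p^0_D$ satisfies \eqref{e:gauss} for all $t>0$. For
$t\le3$ this is Theorem \ref{t:BM}. Let $t>3$, $s:=t-2$, $u\in B_x$ and
$v\in B_y$. Then $t/3\le s\le t$ and $|u-v|\le|x-y|+2$. By the reflection
principle in $\bH_b\subset D$ and \eqref{e:Bx},
\begin{align*}
p^0_D(s,u,v)&\ge(4\pi s)^{-d/2}e^{-|u-v|^2/(4s)}
\big(1-e^{-(u_d-b)(v_d-b)/s}\big)\\
&\ge c\Big(1\wedge\frac{1+x_d}{\sqrt t}\Big)
\Big(1\wedge\frac{1+y_d}{\sqrt t}\Big)t^{-d/2}e^{-2|x-y|^2/t}.
\end{align*}
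Theorem \ref{t:BM} and \eqref{e:Bx} give
$p^0_D(1,x,u)\ge c(1\wedge\delta_D(x))$ and
$p^0_D(1,v,y)\ge c(1\wedge\delta_D(y))$. Multiply these three inequalities and
integrate over $B_x\times B_y$. The semigroup property and Lemma \ref{l:w}
with $a=0$ then give \eqref{e:gauss} for $p^0_D$.

Now realize $X_t$ as $X^0_{T_t}$ with $T_t:=t+a^2S_t$, where $S$ is an
independent subordinator with Laplace exponent $\lambda^{\alpha/2}$. If $X^0$
stays in $D$ up to time $T_t$, then $X$ stays in $D$ up to time $t$. Hence,
for almost every $y$,
$$
p_D(t,x,y)\ge\E\big[p^0_D(T_t,x,y)\big]
\ge\P(T_t\le2t)\inf_{t\le s\le2t}p^0_D(s,x,y).
$$
If $at^{1/\alpha}\le M\sqrt t$, then
$\P(T_t\le2t)=\P(a^2t^{2/\alpha}S_1\le t)\ge\P(S_1\le M^{-2})>0$. This proves
\eqref{e:gauss} for almost every $y$, and by continuity for every $y$. \qed

The next lemma says that a fixed proportion of the surviving paths stay within
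distance of order $r_t$ from their starting point.

\begin{lemma}\label{l:local}
There is a constant $K\ge1$ such that for $t>0$ and $x\in D$,
$$
\P_x\big(\tau_{D\cap B(x,Kr_t)}>t\big)\ge c\,w_a(t,x).
$$
\end{lemma}

\pf We claim that $\P_x(\tau_D>t)\ge c_1w_a(t,x)$. If $t\le1$, use (d) to
choose a ball $B(z,R\sqrt t)\subset D$ containing $x$, and integrate
\eqref{e:gauss} over $y\in B(z,R\sqrt t/2)$. If $t>1$, then \eqref{e:gauss} at
time $1$, Lemma \ref{l:half} and \eqref{e:Bx} give
$$
\P_x(\tau_D>t)\ge\int_{B_x}p_D(1,x,u)\,\P_u(\tau_{\bH_b}>t)\,du
\ge c\,(1\wedge\delta_D(x))\Big(1\wedge\frac{\phi_a(1+x_d)}{\sqrt t}\Big),
$$
and the claim follows from Lemma \ref{l:w}.

Let $U:=D\cap B(x,Kr_t)$. Since $\phi_a(Kr_t)^2\ge K^\alpha t$ by
\eqref{e:phi}, we get from \eqref{e:escape} that
$$
\P_x(\tau_U>t)\ge\P_x(\tau_D>t)-\P_x\big(\tau_U\le t,\ X_{\tau_U}\in D\big)
\ge(c_1-c_2K^{-\alpha})\,w_a(t,x),
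$$
with $c_2$ independent of $K$. Choose $K$ so that $c_2K^{-\alpha}\le c_1/2$.
\qed

\begin{thm}\label{t:lb}
For $t>0$ and $x,y\in D$,
$$
p_D(t,x,y)\ge c\,w_a(t,x)\,w_a(t,y)\,h_{C_1}(t,x,y).
$$
\end{thm}

\pf Let $K$ be as in Lemma \ref{l:local}, and put $\rho:=|x-y|$ and $r:=r_t$.

\medskip\noindent{\it Case 1: $\rho\ge3Kr$.} Let $U:=D\cap B(x,Kr)$ and
$V:=D\cap B(y,Kr)$. Then $Kr\le|u-v|\le2\rho$ for $u\in U$ and $v\in V$. We
keep only the first term in \eqref{e:dec}, and use $p_D\ge p_V$ and Lemma
\ref{l:local}. This gives
\begin{equation}\label{e:jump}
p_D(t,x,y)\ge t\,j(2\rho)\,\P_x(\tau_U>t)\,\P_y(\tau_V>t)
\ge c\,w_a(t,x)\,w_a(t,y)\,\frac{a^\alpha t}{\rho^{d+\alpha}}.
\end{equation}
If $at^{1/\alpha}\le M\sqrt t$, the assertion follows by adding
\eqref{e:gauss} and \eqref{e:jump}. Otherwise $t^{\alpha/2}\le a^\alpha t$,
and \eqref{e:jump} alone suffices, because
$$
t^{-d/2}e^{-C_1\rho^2/t}\le c\,t^{\alpha/2}\rho^{-d-\alpha}
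\le c\,a^\alpha t\rho^{-d-\alpha}.
$$

\noindent{\it Case 2: $\rho<3Kr$.} By \eqref{e:h} it is enough to show that
$p_D(t,x,y)\ge c\,w_a(t,x)w_a(t,y)r^{-d}$. If $at^{1/\alpha}\le M\sqrt t$,
then $\sqrt t\le r\le M\sqrt t$, and this follows from \eqref{e:gauss}.
Otherwise $t>1$, $r>1$ and $a^\alpha t=r^\alpha$, and we let the process jump
away and come back. Every point $z$ of the ball
$B:=B\big(x+(b+7K)re_d,\,r\big)$ satisfies
$$
\delta_D(z)\ge z_d-b\ge r\qquad\hbox{and}\qquad
|z-x|,\ |z-y|\in[\,3Kr,\ (b+11K)r\,].
$$
Thus $w_a(t/2,z)=1$. Since $r_{t/2}\le r$, inequality \eqref{e:jump} applies
at time $t/2$ to both $(x,z)$ and $(z,y)$. Therefore
\begin{align*}
p_D(t,x,y)&\ge\int_Bp_D(t/2,x,z)\,p_D(t/2,z,y)\,dz\\
&\ge c\,w_a(t,x)\,w_a(t,y)\,r^d\Big(\frac{a^\alpha t}{r^{d+\alpha}}\Big)^2
=c\,w_a(t,x)\,w_a(t,y)\,r^{-d}.
\end{align*}
\qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Since $h_C$ is non-increasing in
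$C$, Theorems \ref{t:ub} and \ref{t:lb} give the two inequalities with
$c_2=256\vee C_1$. All constants depend only on
$d,\alpha,M,R_0,\Lambda_0,\lambda_0$ and $b$. \qed

\small
\begin{thebibliography}{99}

\bibitem{AAC} N. Abatangelo, E. Affili and M. Cozzi: Optimal boundary
regularity for mixed local and nonlocal equations. arXiv:2507.13711.

\bibitem{Ber} J. Bertoin: {\em L\'evy Processes}. Cambridge University Press,
Cambridge, 1996.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor: Some theorems on stable
processes. {\em Trans. Amer. Math. Soc.} {\bf 95} (1960), 263--273.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar: Heat kernel estimates for
the fractional Laplacian with Dirichlet conditions. {\em Ann. Probab.}
{\bf 38} (2010), 1901--1923.

\bibitem{BGR3} K. Bogdan, T. Grzywny and M. Ryznar: Dirichlet heat kernel for
unimodal L\'evy processes. {\em Stoch. Proc. Appl.} {\bf 124} (2014),
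3612--3650. arXiv:1402.4589.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar: Barriers, exit time and
survival probability for unimodal L\'evy processes. {\em Probab. Theory Relat.
Fields} {\bf 162} (2015), 155--198. arXiv:1307.0270.

\bibitem{ChK} Z.-Q. Chen and P. Kim: Global Dirichlet heat kernel estimates
for symmetric L\'evy processes in half-space. {\em Acta Appl. Math.} {\bf 146}
(2016), 113--143. arXiv:1504.04673.

\bibitem{CKS5} Z.-Q. Chen, P. Kim and R. Song: Heat kernel estimates for
$\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets. {\em J. London Math. Soc.}
{\bf 84} (2011), 58--80. arXiv:1002.1121.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song: Global heat kernel estimates for
$\Delta+\Delta^{\alpha/2}$ in half-space-like domains. {\em Electron. J.
Probab.} {\bf 17} (2012). arXiv:1102.1454.

\bibitem{CKSV} Z.-Q. Chen, P. Kim, R. Song and Z. Vondra\v{c}ek: Boundary
Harnack principle for $\Delta+\Delta^{\alpha/2}$. {\em Trans. Amer. Math.
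Soc.} {\bf 364} (2012), 4169--4205.

\bibitem{CK08} Z.-Q. Chen and T. Kumagai: A priori H\"older estimate,
parabolic Harnack principle and heat kernel estimates for diffusions with
jumps. {\em Rev. Mat. Iberoam.} {\bf 26} (2010), 551--589.

\bibitem{CT} Z.-Q. Chen and J. Tokle: Global heat kernel estimates for
fractional Laplacians in unbounded open sets. {\em Probab. Theory Relat.
Fields} {\bf 149} (2011), 373--395.

\bibitem{Cho} S. Cho: Two-sided global estimates of the Green's function of
parabolic equations. {\em Potential Anal.} {\bf 25} (2006), 387--398.

\bibitem{IW} N. Ikeda and S. Watanabe: On some relations between the harmonic
measure and the L\'evy measure for a certain class of Markov processes.
{\em J. Math. Kyoto Univ.} {\bf 2} (1962), 79--95.

\bibitem{KMR} M. Kwa\'snicki, J. Ma{\l}ecki and M. Ryznar: Suprema of L\'evy
processes. {\em Ann. Probab.} {\bf 41} (2013), 2047--2065. arXiv:1103.0935.

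\bibitem{SV07} R. Song and Z. Vondra\v{c}ek: Parabolic Harnack inequality for
the mixture of Brownian motion and stable process. {\em Tohoku Math. J.}
{\bf 59} (2007), 1--19.

\bibitem{U} {\em Unimodal L\'evy processes: heat kernels, potential kernels,
exit times, and survival probabilities}. Preprint, arXiv:2612.46163.

\bibitem{Zh} Q. S. Zhang: The boundary behavior of heat kernels of Dirichlet
Laplacians. {\em J. Differential Equations} {\bf 182} (2002), 416--430.

\end{thebibliography}
\end{document}
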